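# Partial temperatures of a driven granular mixture without the Maxwellian approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a binary mixture of inelastic hard disks or spheres in a heat bath with friction, using the nonlinear Boltzmann equation with no closure. For the two baths of Pagnani, Marini Bettolo Marconi and Puglisi, we prove that the two-Maxwellian estimate gives both granular temperatures within a universal factor, whatever the parameters. We characterize the baths for which such a bound holds; for the others the estimate can fail by an unbounded factor. At fixed composition and size ratio the estimate becomes exact in the elastic limit, uniformly in the mass ratio. Finally, beyond a mass ratio independent of the inelasticity and of the bath strength, we prove that equipartition fails. We determine which species is hotter and give matching upper and lower bounds on the temperature gap.

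## I. Introduction

A granular gas loses energy at every collision and stays fluid only while it is driven. Its steady states are out of equilibrium, and nothing obliges the components of a mixture to share energy equally. Experiments on vibrated mixtures do show two temperatures [1].

In this paper we return to the uniformly heated mixture of Pagnani, Marini Bettolo Marconi and Puglisi [2]. Following Refs. [3,4], they estimated the temperatures by inserting two Maxwellians into the energy balance. They found that the ordering of the temperatures depends on how the friction varies with the mass. Later work added Sonine corrections [5,6] and derived power laws in the mass [7]. These calculations agree well with simulations where they have been tested, but they carry no error bounds.

Exact temperatures are known for a tracer in an equilibrium gas [8] and for Maxwell models [9]. The rigorous theory of heated hard spheres concerns a single evolving species [10–12]. For mixtures it deals with the Cauchy problem and with moment bounds that depend on the parameters [13]. We know of no bound on the error of the Maxwellian estimate for the nonlinear hard-sphere mixture, and of no proof that its two temperatures differ.

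Our results go beyond this literature in three respects:

- We bound the error uniformly in the masses, diameters, densities, restitution coefficients and bath strength.
- We give a necessary and sufficient condition on the bath for such a bound. It holds for both baths of Ref. [2]. It fails, as the mass ratio grows, for the common choice of equal random accelerations [4,5].
- We prove the breakdown of equipartition at large mass ratio for all inelasticities, however weak, and obtain the size of the gap up to constants.

Section II defines the model. Section III treats arbitrary mixtures by moment inequalities. Section IV treats mixtures of fixed composition by an entropy argument. Section V contains the conclusions, and an appendix proves existence and regularity.

## II. Definition of the model

The dimension is $d=2$ or $3$. Species $i=1,2$ has mass $m_i$, diameter $\sigma_i$ and number density $n_i$. The restitution coefficients are $\alpha_{ij}=\alpha_{ji}\in[0,1]$.

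Let grains of species $i,j$ with velocities $v,w$ collide along the unit vector $\hat n$. Put $a=v\cdot\hat n$, $b=w\cdot\hat n$ and $h=a-b$. The outgoing velocities are

$$
v'=v-2p_{ij}h\hat n,\qquad w'=w+2p_{ji}h\hat n,\qquad p_{ij}=\frac{1+\alpha_{ij}}2\,\frac{m_j}{m_i+m_j},
$$

so that $h'=-\alpha_{ij}h$. We write $q_{ij}=1-p_{ij}$ and $e_{ij}=(1-\alpha_{ij})/2$. Then $q_{ij}=p_{ji}+e_{ij}$ and $m_ip_{ij}=m_jp_{ji}$.

The bath has temperature $T_b$. It gives species $i$ a friction rate $\beta_i>0$ and a velocity diffusion coefficient $D_i=\beta_iT_b/m_i$. Reference [2] considers two choices:

- **Case 1:** $\beta_i=\gamma/m_i$.
- **Case 2:** $\beta_i=\beta$.

We allow any $\beta_1,\beta_2$, and measure the unevenness of the heating by

$$
\chi=\max_{i\ne j}\frac{m_i\beta_i}{(m_1+m_2)\beta_j}.
$$

In both cases above $\chi\le1$.

A *steady state* is a pair of isotropic probability densities $f_1,f_2$, with finite moments of all orders, solving the homogeneous Boltzmann equation

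$$
\langle D_i\Delta\varphi-\beta_i v\cdot\nabla\varphi\rangle_i+\sum_jc_{ij}\langle L_{p_{ij}}\varphi\rangle_{ij}=0,\qquad
L_p\varphi=|h|\,[\varphi(v-2ph\hat n)-\varphi(v)]. \tag{1}
$$

Here $\varphi$ is any smooth function with polynomially bounded derivatives. The bracket $\langle\cdot\rangle_{ij}$ averages over $v\sim f_i$, $w\sim f_j$ and uniform $\hat n$. For radial $\varphi$, isotropy lets us keep $\hat n$ fixed. The coefficients are

$$
c_{ij}=\frac{\pi^{d/2}}{\Gamma(d/2)}\,n_j\Big(\frac{\sigma_i+\sigma_j}2\Big)^{d-1},
\qquad\text{so that}\qquad n_ic_{ij}=n_jc_{ji},\quad c_{jj}\le4c_{ij}.
$$

Steady states exist for all parameters (see the Appendix). Our results apply to every one of them.

We write $r=|v|$, $s=|w|$, $u_i^2=\langle r^2\rangle_i$ and $\theta_i=u_i^2/d$. The partial temperatures are $T_i=m_i\theta_i$. The notation $X\lesssim Y$ means $X\le CY$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$. In Sec. III, constants depend at most on the order of the moment considered and on an upper bound for $\chi$.

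## III. Uniformly heated system

### A. Equations for the partial temperatures

An overline denotes the average over the directions of $v$ and $w$. Under it, $a$ and $b$ are independent and symmetric. Averaging $|h|ha$ over the sign of $b$ gives

$$
\mathcal A(a,b)=\begin{cases}|a|(a^2+b^2),&|b|\le|a|,\\ 2a^2|b|,&|b|\ge|a|,\end{cases}
\qquad |a|^3\le\mathcal A\le|a|^3+2a^2|b|. \tag{2}
$$

Hence $A(r,s):=\overline{\mathcal A}\asymp r^2(r+s)$ and $A(r,s)\ge A(r,0)$. With $q=1-p$, we have $|v'|^2-r^2=-4ph(qa+pb)$, and therefore

$$
\overline{L_pr^2}=4p^2A(s,r)-4pqA(r,s). \tag{3}
$$

Put $A_{ij}=\langle A(r,s)\rangle_{ij}$. The energy balance is

$$
dD_i-\beta_iu_i^2=2\sum_jc_{ij}p_{ij}\,(q_{ij}A_{ij}-p_{ij}A_{ji}). \tag{4}
$$

Let $S_{ij}=\sqrt{\theta_i+\theta_j}$, and define *shape factors* $\omega_{ij}$ by $A_{ij}=\sqrt{8/\pi}\,S_{ij}\theta_i\,\omega_{ij}$. They equal 1 for Maxwellians. With $\nu_{ij}=\frac2d\sqrt{8/\pi}\,c_{ij}S_{ij}$, Eq. (4) becomes

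$$
\beta_i(T_b-T_i)=\sum_j\nu_{ij}p_{ij}\big[e_{ij}\omega_{ij}T_i+p_{ji}(\omega_{ij}T_i-\omega_{ji}T_j)\big]. \tag{5}
$$

These equations are exact. Setting all $\omega_{ij}=1$ gives the equations of Ref. [2]. We shall see that they have a unique positive solution, denoted $T_i^{\rm M}$.

**Theorem 1.**

(a) *For each $\chi_0$ there are constants $C,C_k$ such that every steady state with $\chi\le\chi_0$ satisfies*

$$
C^{-1}\le T_i/T_i^{\rm M}\le C,\qquad \langle r^k\rangle_i\le C_k u_i^k\quad(k\ge1).
$$

*In cases 1 and 2 these constants are universal.*

(b) *There are absolute constants $c,\iota>0$ with the following property. Given any masses and any ratio $\beta_1/\beta_2$ with $\chi\ge1$, the other parameters can be chosen so that, for one species $j$, every steady state has $T_j^{\rm M}/T_j\ge c\chi^{\iota}$.*

### B. Moments of the velocity distributions

We need inequalities of Povzner type [10,13] that remain accurate both for very heavy grains ($p\to0$) and for very light ones ($q\to0$).

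**Lemma 1.** *Uniformly in $0<p<1$,*

$$
\overline{L_pr}\ge cp^2s^2-Cpq\,r(r+s). \tag{6}
$$

*For even $k=2l\ge4$ there are $\lambda_p^\pm>0$, with $\lambda_p^+\le Cp^k$ and $\lambda_p^+\le(p/q)^l\lambda_p^-$, such that*

$$
\overline{L_pr^k}\le\lambda_p^+s^{k+1}-\lambda_p^-r^{k+1}-c\,pq\,r^k(r+s)+Cp^2r^{k-2}s^2(r+s). \tag{7}
$$

*Proof.* For (6) we distinguish three situations.

- If $ps\ge4dr$, the bound $|v'|\ge2p|h|-r$ gives $\overline{L_pr}\ge2ps^2/d-4rs\ge ps^2/d$.
- If $ps<4dr$ and $p\le1/2$, convexity gives $|v'|\ge r-2pha/r$. Hence $\overline{L_pr}\ge-2pA(r,s)/r$. This suffices, because here $p^2s^2\lesssim pq\,rs$.
- If $ps<4dr$ and $p>1/2$, we use $|v'|=|v-2(qa+pb)\hat n|\ge r-2(qa+pb)a/r$. Since $\overline{|h|ab}=-\overline{|ab|\min(|a|,|b|)}$, we obtain $\overline{L_pr}\ge cs\min(r,s)-2qr(r+s)$. This suffices, because $s<8dr$.

For (7), expand $|h|[(r^2+\xi)^l-r^k]$ in powers of

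$$
\xi=-4pqa^2+4p(q-p)ab+4p^2b^2 .
$$

The linear term is $lr^{k-2}$ times (3). In the higher terms, replace $|h|$ by $|a|$ in the pure powers of $-4pqa^2$, and by $|b|$ in $(4p^2b^2)^l$.

Put $y=ps/r$. The errors of these replacements, and all the other higher monomials, are bounded by $Cr^k$ times one of

$$
(pq)^2s,\qquad pq\,y(r+s),\qquad y^Jr\ \ (2\le J\le k),\qquad y^Js\ \ (2\le J<k).
$$

We have $(pq)^2s\le pq\,yr$ and $yr\le s$. By Young's inequality, each listed expression is therefore at most $\delta[pq(r+s)+y^ks]+C_\delta y^2(r+s)$, for any $\delta>0$.

The extracted terms, together with the linear term, equal

$$
\lambda^+s^{k+1}-\lambda^-r^{k+1}-4lpq\,r^{k-2}[A(r,s)-A(r,0)]+4lp^2r^{k-2}A(s,r).
$$

Here, with $t=a/r$,

$$
\lambda^-=\overline{|t|\,[1-(1-4pqt^2)^l]}\ge4pq\,\overline{|t|^3},\qquad
\lambda^+=(2p)^k\,\overline{|t|^{k+1}}\le(p/q)^l\,4pq\,\overline{|t|^5}.
$$

Since $\overline{|t|^5}/\overline{|t|^3}=4/(d+3)\le4/5$, we have $\lambda^+\le\frac45(p/q)^l\lambda^-$. Take $\lambda_p^-=0.9\lambda^-$ and $\lambda_p^+=1.1\lambda^+$. The remaining tenth of the loss, with the term in $A(r,s)-A(r,0)$, controls $c\,pq\,r^k(r+s)$. A small $\delta$ completes the proof. ∎

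**Lemma 2.** *In a steady state, $\langle r^k\rangle_i\lesssim u_i^k$ for both species, and $p_{ji}u_i\lesssim u_j$ for $i\ne j$.*

The second bound says that a typical kick does not greatly exceed the thermal speed of the grain receiving it.

*Proof.* Define

$$
\ell_i(r)=r^2\Big[\beta_i+\sum_jc_{ij}p_{ij}q_{ij}\big(r+\langle s\rangle_j\big)\Big],\qquad P_i=\langle\ell_i\rangle_i .
$$

By (4), $P_i\asymp D_i+\sum_jc_{ij}p_{ij}^2A_{ji}$.

Test (1) with $\sqrt{r^2+\delta}$ and let $\delta\to0$. Fatou's lemma, (6) and $\langle1/r\rangle_i\ge1/u_i$ give

$$
D_i+u_i\sum_jc_{ij}p_{ij}^2u_j^2\lesssim u_i\langle\ell_i/r\rangle_i
\le\min\Big\{P_i,\ u_i^2\Big[\beta_i+\sum_jc_{ij}p_{ij}(u_i+u_j)\Big]\Big\}. \tag{8}
$$

Next test (1) with $r^k$ and use (7). Log-convexity of moments gives

$$
\langle r^{k-2}\ell_i\rangle_i\ge P_i\langle r^k\rangle_i/u_i^2,\qquad \langle r^{k-2}\rangle_i\le\langle r^{k-1}\rangle_i/u_i .
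$$

By (8) and the estimate of $P_i$, the diffusion term and the last term of (7) contribute at most $CP_i\langle r^{k-1}\rangle_i/u_i$. For like grains the two $\lambda$ terms have a nonpositive sum, because $p_{ii}\le q_{ii}$. Young's inequality now gives, for $j\ne i$,

$$
cP_i\frac{\langle r^k\rangle_i}{u_i^2}\le CP_iu_i^{k-2}+c_{ij}\big[\lambda^+_{p_{ij}}\langle r^{k+1}\rangle_j-\lambda^-_{p_{ij}}\langle r^{k+1}\rangle_i\big]. \tag{9}
$$

Since $p_{12}p_{21}\le q_{12}q_{21}$, we have $\lambda^+_{p_{12}}\lambda^+_{p_{21}}\le\lambda^-_{p_{12}}\lambda^-_{p_{21}}$. The bracket in (9) is therefore nonpositive for at least one species. Apply this at order $k+2$ and call that species $i$. Then $\langle r^{k+2}\rangle_i\lesssim u_i^{k+2}$.

For the other species $j$, the gain in (9) at order $k$ is at most $Cc_{ji}p_{ji}^ku_i^{k+1}\lesssim P_j(p_{ji}u_i)^{k-2}$. Thus

$$
\langle r^k\rangle_j\lesssim u_j^2\,(u_j+p_{ji}u_i)^{k-2}. \tag{10}
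$$

The same holds at order 4, and then at order 3 by Cauchy–Schwarz.

It remains to bound $R=p_{ji}u_i/u_j$. Suppose $R$ is large. The third-order bound gives

$$
A_{ji}\lesssim u_j^2u_i=R^{-2}p_{ji}^2u_i^3\lesssim R^{-2}q_{ij}A_{ij}.
$$

Equation (4) for species $i$ then yields

$$
\beta_iu_i^2+c_{ij}p_{ij}p_{ji}u_i^3\lesssim D_i .
$$

In particular $T_j=R^{-2}p_{ij}p_{ji}T_i\lesssim R^{-2}T_b$, so $\beta_ju_j^2\lesssim R^{-2}D_j$. Also $p_{ji}u_j^2(u_j+u_i)\le2R^{-1}p_{ji}^2u_i^2u_j$. In (8) for species $j$, the friction term and the unlike-collision term on the right can therefore be absorbed on the left. This leaves

$$
D_j\lesssim c_{jj}u_j^3\le4R^{-3}c_{ij}p_{ji}^3u_i^3\lesssim R^{-3}p_{ji}^2D_i/p_{ij}.
$$

Hence $R^3\lesssim p_{ji}\beta_i/\beta_j\le\chi$, and (10) gives the moment bound for $j$.

The bound on $R$ used only the third-order form of (10). That form is now known for both species, so the labels may be exchanged. ∎

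We have $A_{ij}\asymp\langle r^3\rangle_i+u_i^2\langle s\rangle_j$ and $\langle s\rangle_j\ge u_j^4/\langle s^3\rangle_j$. Lemma 2 therefore gives $\omega_{ij}\asymp1$.

### C. Accuracy of the Maxwellian estimate

The exchange term in (5) is a difference of possibly large quantities. We must show that this does not amplify errors in the shape factors.

**Lemma 3.** *Equations (5) with all $\omega_{ij}=1$ have a unique positive solution $T^{\rm M}$. For any positive $\omega_{ij}$, any positive solution of (5) satisfies*

$$
|\log(T_i/T_i^{\rm M})|\le9\delta,\qquad \delta=\max_{i,j}|\log\omega_{ij}| .
$$

*Proof.* For $j\ne i$, multiply (5) by $n_i$ and write it as

$$
n_i\beta_iT_b=n_i\beta_iT_i+U_i+B_i-G_j,
$$

where

$$
U_i=n_i\nu_{ii}p_{ii}e_{ii}\omega_{ii}T_i,\qquad B_i=n_i\nu_{ij}p_{ij}q_{ij}\omega_{ij}T_i,\qquad G_i=\frac{p_{ji}}{q_{ij}}B_i\le B_i .
$$

Put $W_i=n_i\beta_iT_i+\frac32U_i$. The equation implies $G_j<W_i+B_i$.

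Replace each $\omega_{ij}$ by $\omega_{ij}^{\,t}$ and differentiate in $t$. Let $x_i$, $\bar x$ and $y_i$ be the logarithmic derivatives of $T_i$, $S_{12}$ and $B_i$. Then $|\bar x|\le\frac12\max|x_i|$ and $y_i=x_i+\bar x+\log\omega_{ij}$. The differentiated equations are

$$
(W_i+B_i)y_i-G_jy_j=W_i(\bar x+\epsilon_i),\qquad|\epsilon_i|\le\tfrac53\delta .
$$

The matrix on the left has a nonnegative inverse. Applied to $(W_1,W_2)$, this inverse gives

$$
z_i=\frac{W_i(W_j+B_j)+G_jW_j}{W_1W_2+W_1B_2+W_2B_1+B_1B_2-G_1G_2}\in[0,2].
$$

Hence $|x_i|\le|z_i-1||\bar x|+\frac{13}3\delta$, and so $\max|x_i|\le9\delta$.

The same computation with $\delta=0$ shows that the Jacobian of (5) is invertible at every solution. Each solution can therefore be continued from $t=1$ to $t=0$, with the stated bound.

For uniqueness, lower all the $\omega_{ij}$ from 1 to a small common value. Distinct solutions remain distinct along the way. At the end, the bound $\sum n_i\beta_iT_i\le\sum n_i\beta_iT_b$ and (5) confine all solutions near $(T_b,T_b)$, where (5) is a contraction. ∎

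Lemmas 2 and 3 prove Theorem 1(a).

### D. Unevenly heated species

We now prove Theorem 1(b); the constants in this subsection are absolute. The mechanism is the energy cascade of Ben-Naim and Machta [14]. Energy delivered in rare, violent kicks is mostly dissipated before it reaches thermal speeds.

Let $(i,j)$ realize the maximum defining $\chi$. Take equal diameters, $\alpha_{ii}=\alpha_{ij}=1$ and $\alpha_{jj}=1/2$. Put $p=p_{ji}$, $q=p_{ij}=1-p$ and $\varepsilon=\chi^{-1/2}$, and choose $n_i/n_j=\varepsilon p$. In units with $c_{jj}=c_{ij}=1$, we have $c_{ji}=\varepsilon p$. Define $V$ by $V^3=p^2D_i/q$. Then $D_j=\varepsilon^2V^3$.

Multiply (4) by $n_im_i$ and add the two equations. The elastic exchange cancels, leaving

$$
\langle r^3\rangle_j+\frac{n_1m_1\beta_1u_1^2+n_2m_2\beta_2u_2^2}{n_jm_j}\asymp\varepsilon V^3. \tag{11}
$$

With $Z=p^3\langle r^3\rangle_i$, Eq. (4) for species $i$ gives $Z\lesssim V^3+V^2Z^{1/3}$. Thus $Z\lesssim V^3$.

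The Maxwellians at $T^{\rm M}$ satisfy (4), so they obey these bounds too. Take $T_b$ large at fixed $D_1,D_2$, so that their friction terms in (11) are negligible. Then $u_j^{\rm M}\asymp\varepsilon^{1/3}V$.

For $\zeta=2$, Eq. (3) shows that

$$
\overline{L_{p_{jj}}r^\zeta}+(r\leftrightarrow s)\le-c\,(r^{\zeta+1}+s^{\zeta+1}).
$$

By continuity and homogeneity, this also holds for some fixed $\zeta\in(1,2)$.

Test (1) for species $j$ with $\varphi=(\delta^2u_j^2+r^2)^{\zeta/2}$, where $\delta$ is small and fixed. Since $0\le\varphi-r^\zeta\le(\delta u_j)^\zeta$, like collisions contribute at most $-cu_j^{\zeta+1}$. The bath contributes at most $CD_ju_j^{\zeta-2}$. Unlike collisions contribute at most $C\varepsilon\langle(r+ps+u_j)^{\zeta+1}\rangle_{ji}\lesssim\varepsilon V^{\zeta+1}$. Hence

$$
u_j^{\zeta+1}\lesssim\varepsilon^2V^3u_j^{\zeta-2}+\varepsilon V^{\zeta+1},
$$

so $u_j\lesssim\varepsilon^{1/(\zeta+1)}V$. This proves (b) with $\iota=1/(\zeta+1)-1/3>0$. ∎

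## IV. Mixture of fixed composition

A bound within a constant factor cannot separate two nearly equal temperatures. We now obtain estimates that can. Assume $m_1\le m_2$ and put

$$
\mu=\frac{m_1}{m_2},\qquad \rho=\frac{\beta_2}{\beta_1}\in[\mu,1],\qquad e=\max e_{ij}>0 .
$$

The endpoints $\rho=\mu$ and $\rho=1$ are cases 1 and 2, and $\chi\le1$ throughout. Assume that $n_1/n_2$, $\sigma_1/\sigma_2$ and all $e_{ij}/e$ lie in $[1/K,K]$. In this section, constants depend only on $K$. Define

$$
\nu_b=c_{11}\sqrt{T_b/m_1},\qquad \hat\beta=\frac{\beta_2}{\nu_b}\Big(1+\frac{e\nu_b}{\beta_1}\Big)^{1/3}.
$$

**Theorem 2.** *There is a constant $C_0=C_0(K)$ such that every steady state has the following properties.*

(a) *For every mass ratio and bath strength, $|\log(T_i/T_i^{\rm M})|\le C_0e^{1/4}$.*

(b) *If $\rho\ge C_0\sqrt\mu$, the heavy species is strictly hotter, and*

$$
\frac{T_2}{T_1}-1\asymp\min\Big\{\frac{e\rho}{\hat\beta+\mu},\ \Big(\frac{\rho}{\sqrt\mu}\Big)^{2/3}\Big\}.
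$$

(c) *If $\rho\le\sqrt\mu/C_0$, the heavy species is strictly colder, and*

$$
\frac{T_1}{T_2}-1\asymp\min\Big\{y,\ y^{2/3},\ \Big(\frac{\sqrt\mu}{\rho}\Big)^{2/3}\Big\},\qquad y=\frac{e\sqrt\mu}{\hat\beta+\mu}.
$$

For $m_2/m_1\ge C_0^2$, case 2 falls under (b) and case 1 under (c).

### A. Equation for the temperature ratio

Choose units with $m_1=T_1=c_{11}=1$, and write $\tau=T_2/T_1$. Then $c_{ij}\asymp1$, $p_{12}\asymp1$ and $p_{21}\asymp\mu$. Lemma 2 gives $\mu\lesssim\tau\lesssim1/\mu$, so $S_{12}\asymp1$.

Define $\Lambda_i$ by $e\Lambda_i=\sum_j\nu_{ij}p_{ij}e_{ij}\omega_{ij}T_i$, and put

$$
\kappa=(\rho\nu_{12}+\nu_{21})p_{12}p_{21},\qquad X=\omega_{12}-\omega_{21}\tau .
$$

Then $\Lambda_1\asymp1$, $\Lambda_2\asymp\sqrt\mu\,\tau^{3/2}$ and $\kappa\asymp\mu$. Eliminating $T_b$ from (5) gives

$$
\beta_2(\tau-1)-\kappa X=e(\rho\Lambda_1-\Lambda_2), \tag{12}
$$

or equivalently

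$$
(\beta_2+\kappa\omega_{21})(\tau-1)=e(\rho\Lambda_1-\Lambda_2)+\kappa(\omega_{12}-\omega_{21}). \tag{13}
$$

For $\tau$ above a large constant, (12) implies $(\beta_2+\mu)\tau+e\Lambda_2\lesssim e\rho$. For $\tau$ below a small constant, it implies $\mu\lesssim e\Lambda_2$. Thus

$$
\tau\lesssim1+g,\qquad \tau^{-3/2}\lesssim1+\frac e{\sqrt\mu}\le1+g,\qquad g:=\frac{e(\rho+\sqrt\mu)}{\mu}. \tag{14}
$$

Adding the two equations (5) with weights $n_i$ gives

$$
\beta_1T_b\asymp\beta_1+\beta_2\tau+e+e\Lambda_2\asymp\beta_1+e .
$$

In the original units this reads $T_b/T_1\asymp(1+e\nu_b/\beta_1)^{2/3}$. Consequently $\beta_2\asymp\hat\beta$ in the present units.

### B. Deviations from the Gaussian shape

Let $\phi_i$ be the density of one velocity component of species $i$, rescaled to unit variance. Let $\phi$ be the standard Gaussian density, and set

$$
\eta_i=\int(1+|x|^3)\,|\phi_i-\phi|\,dx,\qquad\eta=\eta_1+\eta_2\lesssim1 .
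$$

Define $\tilde\omega_{ij}$ by $\langle|h|\rangle_{ij}=\sqrt{2/\pi}\,S_{ij}\tilde\omega_{ij}$. The sign average of $|h|$ is $|a|+(|b|-|a|)_+$. Using this and (2), replace the laws of $a$ and $b$ by Gaussians one at a time. The result is

$$
|\omega_{ij}-1|+|\tilde\omega_{ij}-1|\lesssim\eta_i+\frac{\sqrt{\theta_j}}{S_{ij}}\,\eta_j. \tag{15}
$$

The next lemma bounds the entropy production from below by $\eta_i^2$. It combines the Donsker–Varadhan variational principle with Stein's method [15] and Maxwell's characterization of the Gaussian. Related stability estimates appear in Ref. [16].

**Lemma 4.** *Let $F=f_i(v)f_j(w)$, $F'=f_i(v')f_j(w')$ and $\alpha=\alpha_{ij}>0$. Then*

$$
\Big\langle|h|\log\frac{F'}F\Big\rangle_{ij}\le\langle|h|\rangle_{ij}\log\alpha^{-2}-c\,\delta_{ij}\sqrt{\theta_i}\,\eta_i^2. \tag{16}
$$

*For $p_{ij}\ne1/2$, also*

$$
\langle L_{p_{ij}}\log f_i\rangle_{ij}\le\langle|h|\rangle_{ij}\log(1-2p_{ij})^{-2}. \tag{17}
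$$

*Proof.* The collision map has Jacobian $\alpha$ and multiplies $|h|$ by $\alpha$. Let $\Phi(v,w)$ change sign in the collision. Apply $\log z\le z-1$ to $z=\alpha^2\exp(\Phi')F'/F$ and change variables:

$$
\langle|h|\log(F'/F)\rangle\le\langle|h|\,(\log\alpha^{-2}+\Phi+\exp\Phi-1)\rangle .
$$

Taking $\Phi=0$ proves (16) for $i\ne j$. The same argument for the map $v\mapsto v'$ at fixed $w$ proves (17).

Now let $i=j$ and rescale so that $\theta_i=1$. Let $x$ be a component of $v$ orthogonal to $\hat n$. Take the even function $H=(1+|x|^3)\,\mathrm{sgn}(\phi_i-\phi)$, and put $H_0=H-\int H\phi$. The odd function

$$
\psi(x)=\phi(x)^{-1}\int_x^\infty H_0\,\phi
$$

solves $x\psi-\psi'=H_0$ and satisfies $|\psi'|\lesssim1+|x|^3$. Hence $\eta_i=\langle x\psi-\psi'\rangle_i$.

Rotation invariance in the $(x,a)$ plane gives $\langle(x\partial_a-a\partial_x)[a\psi(x)]\rangle_i=0$, that is, $\langle x\psi\rangle_i=\langle a^2\psi'\rangle_i$. Since $b$ is independent of $x$ and has unit variance,

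$$
\eta_i=\langle(a^2-b^2)\psi'(x)\rangle_{ii}=\langle|h|\Psi\rangle_{ii},\qquad\Psi=\mathrm{sgn}(h)\,(a+b)\,\psi'(x).
$$

A collision of like grains preserves $x$ and $a+b$ and reverses the sign of $h$. Therefore $\Psi'=-\Psi$ exactly, whatever the inelasticity.

Choose $\Phi=\mathrm{arsinh}(t\Psi)$. Then $\Phi+\exp\Phi-1\le2t\Psi+t^2\Psi^2$. Lemma 2 gives $\langle|h|\Psi^2\rangle\lesssim1$, and minimizing over $t$ proves (16). ∎

**Lemma 5.** $\ \eta\lesssim\min\{e^{1/4},\ \mu^{1/4}g\}$.

*Proof.* Since $\mu^{1/4}g\ge e$, the claim is trivial for $e>1/8$. Assume $e\le1/8$.

As in Refs. [10,11], test (1) with $\log f_i$; the Appendix justifies this. We obtain

$$
\sum_jc_{ij}\langle L_{p_{ij}}\log f_i\rangle_{ij}=D_i\int\frac{|\nabla f_i|^2}{f_i}-d\beta_i\ge d\beta_i\Big(\frac{T_b}{T_i}-1\Big),
$$

by the Cramér–Rao inequality. Adding (1) with $\varphi=r^2/2\theta_i$ eliminates the bath:

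$$
\sum_jc_{ij}\mathcal E_{ij}\ge0,\qquad\mathcal E_{ij}=\big\langle L_{p_{ij}}(\log f_i+r^2/2\theta_i)\big\rangle_{ij}. \tag{18}
$$

For like grains, symmetrization and (16) give

$$
\mathcal E_{ii}\le\frac{S_{ii}}{\sqrt{2\pi}}\big[\tilde\omega_{ii}\log\alpha_{ii}^{-2}-(1-\alpha_{ii}^2)\omega_{ii}\big]-c\sqrt{\theta_i}\,\eta_i^2 .
$$

By (15) the bracket is $O(e\eta_i+e^2)$. After decreasing $c$,

$$
\mathcal E_{ii}\le\sqrt{\theta_i}\,(Ce^2-c\eta_i^2). \tag{19}
$$

*Suppose first that $g\le1$.* By (14), $\tau\asymp1$. From (3) and (16),

$$
\mathcal E_{12}+\mathcal E_{21}\le\sqrt{\tfrac2\pi}\,S_{12}\Big[\tilde\omega_{12}\log\alpha_{12}^{-2}-4e_{12}(p_{12}\omega_{12}+p_{21}\omega_{21})+4p_{12}p_{21}\frac{X(1-\tau)}\tau\Big].
$$

We have $p_{12}+p_{21}=1-e_{12}$ and $\log\alpha_{12}^{-2}=4e_{12}+O(e^2)$. By (15), the first two terms together are $O\big(e^2+e\eta_1+e\sqrt\mu\,\eta_2\big)$.

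For the last term, (12) gives

$$
\kappa X(1-\tau)\le e(\rho\Lambda_1-\Lambda_2)(\tau-1)\lesssim\mu g\,|\tau-1|,
$$

while (13) gives $|\tau-1|\lesssim g+\eta$. Sum (18) with weights $n_i$, use (19), and absorb the terms $e\eta_1$ and $e\sqrt\mu\,\eta_2$:

$$
\eta_1^2+\sqrt\mu\,\eta_2^2\lesssim e^2+\mu g(g+\eta).
$$

Since $e\le\sqrt\mu\,g$, it follows that $\eta\lesssim\mu^{1/4}g$. Moreover $\mu^{1/4}g\le(\mu g)^{1/4}\le(2e)^{1/4}$.

*Suppose now that $g>1$.* Then $\mu<2e\le1/4$, so $q_{12}\le e+\mu\le3/8$ and $p_{21}\le1/4$. Equations (3) and (17) give

$$
\mathcal E_{12}\lesssim e+\mu+\mu\tau,\qquad\mathcal E_{21}\lesssim\mu+\mu/\tau .
$$

Apply (18) and (19) to each species separately, and use (14):

$$
\eta_1^2\lesssim e,\qquad\eta_2^2\lesssim e^2+\sqrt\mu\,(\tau^{-1/2}+\tau^{-3/2})\lesssim e+\sqrt\mu .
$$

Finally, $e+\sqrt\mu$ is bounded by a constant times each of $\sqrt e$ and $\sqrt\mu\,g^2$. ∎

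### C. Ordering of the temperatures

Theorem 2(a) follows from (15), Lemmas 3 and 5, and $\omega_{ij}\asymp1$. The other bound in Lemma 5 turns (13) into

$$
(\beta_2+\kappa\omega_{21})(\tau-1)=e\Big[\rho\Lambda_1-\Lambda_2+O\big(\mu^{1/4}(\rho+\sqrt\mu)\big)\Big]. \tag{20}
$$

The non-Gaussian error thus carries the same factor $e$ as the leading terms. This is why the threshold does not depend on the inelasticity. Since $\mu\le\rho\le1$, the hypothesis of either (b) or (c) forces $\mu\le C_0^{-2}$.

In (b), take $C_0$ large. If $\tau\le1$, the right side of (20) is positive, which is impossible. Hence $\tau>1$, and

$$
(\hat\beta+\mu)(\tau-1)+e\sqrt\mu\,\tau^{3/2}\asymp e\rho .
$$

This bounds $\tau-1$ from above by both entries of the stated minimum. One of the two terms on the left is comparable to $e\rho$, which gives the lower bound.

In (c), if $\tau\ge1$, the right side of (20) is negative, which is again impossible. Hence $\tau<1$, and

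$$
(\hat\beta+\mu)(1-\tau)+e\rho\asymp e\sqrt\mu\,\tau^{3/2}.
$$

This follows directly from (12) when $\tau$ is below a constant small enough that $X\asymp1$, and from (20) otherwise. With $z=1/\tau-1$ it reads

$$
\frac{z\sqrt{1+z}}y+\frac{\rho}{\sqrt\mu}(1+z)^{3/2}\asymp1,
$$

which gives (c). ∎

As an illustration, take case 2 at large mass ratio, with bath time $\tau_b=1/\beta$. Putting $E=e\nu_b\tau_b$, part (b) becomes

$$
\frac{T_2}{T_1}-1\asymp\min\Big\{\frac E{(1+E)^{1/3}},\ e\,\frac{m_2}{m_1},\ \Big(\frac{m_2}{m_1}\Big)^{1/3}\Big\}.
$$

Reference [2] observed a power-law dependence of the ratio on $\tau_b$, in simulations with a prescribed collision time. For hard spheres, $T_1/T_2\asymp E^{-2/3}$ holds in an intermediate window, after which the ratio saturates.

When $e\to0$, all shape factors tend to 1 and (12) also determines prefactors. For equal densities, diameters and restitution coefficients in case 2, in the regime $\mu^{2/3}\ll e\ll1$ and $\hat\beta\ll e\mu^{1/3}$, it gives

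$$
T_2/T_1\sim(1+\sqrt2)^{2/3}\,(m_2/m_1)^{1/3}.
$$

## V. Conclusions

We have studied the two temperatures of a heated granular mixture directly from the Boltzmann equation.

For arbitrary mixtures, the Maxwellian estimate is uniformly correct up to a constant factor precisely when $\chi$ stays bounded. Among friction laws $\beta_i\propto m_i^{-\lambda}$, this means $0\le\lambda\le1$. The two baths of Ref. [2] are therefore the endpoints of the range of validity. Equal random accelerations correspond to $\lambda=-1$ and lie outside it.

At fixed composition and size ratio, the estimate is exact in the elastic limit, uniformly in the mass ratio. At large mass ratio, the heavy grains are colder in case 1 and hotter in case 2, for every degree of inelasticity. The ordering reverses around $\beta_2/\beta_1\asymp(m_1/m_2)^{1/2}$.

We have not evaluated the constants. Our proof of the ordering does not cover comparable masses, and so does not certify the particular mass ratios simulated in Ref. [2]. Anisotropic states, inhomogeneous states and driving by a wall are also outside its scope.

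## Appendix: Existence and regularity

Constants here may depend on all the parameters.

*Existence.* Replace the rate $|h|$ by $\min(|h|,N)$, and call the resulting collision operators $Q_i^N$. Let $\mathcal F_i$ be the Fokker–Planck operator of the bath, and take $\Omega\ge N\sum_{i,j}c_{ij}$. The map

$$
f_i\mapsto(\Omega-\mathcal F_i)^{-1}\big(\Omega f_i+Q_i^N(f)\big)
$$

is weakly continuous and preserves pairs of isotropic probability measures.

Put $M_l=\sum_in_i\langle(m_ir^2)^l\rangle_i$. Collisions do not increase $M_1$. For integer $l\ge2$, the energies of a colliding pair satisfy $E'^l+E_*'^l\le(E+E_*)^l$. By log-convexity of moments, collisions then increase $M_l$ at a rate at most $C_lM_1M_{l-1/2}$. The moments $M_l'$ of the image obey

$$
(\Omega+2l\min_i\beta_i)M_l'\le\Omega M_l+C_lM_1M_l^{1-1/(2l)}+C_lM_{l-1}',
$$

with the middle term absent for $l=1$.

We can therefore choose numbers $R_l$ inductively, independently of $N$ and $\Omega$, so that the set $\{M_l\le R_l\text{ for all }l\}$ is invariant. This set is convex and weakly compact, so the Schauder–Tychonoff theorem gives a fixed point. The uniform moment bounds allow $N\to\infty$ along a subsequence. The limit solves (1), and it has densities because the resolvent of $\mathcal F_i$ maps finite measures to densities.

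*The entropy identity.* A one-dimensional marginal $F_j$ of $f_j$ satisfies an equation in which $(D_jF_j'+\beta_jbF_j)'$ is a finite measure. Hence $F_j$ is bounded.

In polar coordinates, the rate of jumps from $v$ to $v'$ is then at most $C|v-v'|^{2-d}$. The gain term satisfies $Q_i^+\le Cr^{2-d}$, by Newton's theorem when $d=3$.

Let $\nu_i(r)\le C(1+r)$ be the collision frequency. The radial flux is

$$
J(r)=r^{d-1}(D_if_i'+\beta_irf_i)=\int_0^r(\nu_if_i-Q_i^+)\,s^{d-1}ds .
$$

It is at least $-Cr^2$ near the origin and decays faster than any power at infinity. Integrating this first-order equation shows that $f_i$ is bounded.

Moreover, $-D_i\Delta f_i-\beta_iv\cdot\nabla f_i+\nu_if_i\ge0$. The strong maximum principle gives $f_i>0$. For large $B$, the function $\exp(-Br^2)$ is a subsolution on $r\ge1$, so $f_i\ge c\exp(-Br^2)$.

Thus $|\log f_i|\le C(1+r^2)$, and $J\log f_i$ vanishes at both ends. Integration by parts gives the identity used in Lemma 5.
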